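# Étale extensions of Tambara functors and of normed ring spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite group $G$ and every $G$-Tambara functor $k$, we classify all étale $k$-algebras in terms of ordinary étale ring maps. We then prove étale rigidity for $G$-$\mathbb E_\infty$-ring spectra with norms, and étale base change for equivariant topological Hochschild homology. As an application, we determine the finite étale algebras over the Burnside Tambara functor and over the equivariant sphere.

## 1. Introduction

Throughout, $G$ is a finite group and $k(H)$ means $k(G/H)$. Following Hill [Hi] and Wisdom [Wi], a map of Tambara functors is *étale* if it is flat and finitely presented and its genuine Kähler differentials vanish.

### Previous work

- Lindenstrauss, Richter and Zou [LRZ] constructed families of formally étale extensions.
- Wisdom [Wi] classified the finite étale algebras over the constant Tambara functor on an algebraically closed field. He showed that a flat, finitely presented algebra with surjective transfers is étale if its underlying ring is. He proposed an equivariant form of Mathew's base change theorem [Ma], and identified the missing ingredient as an equivariant version of Lurie's theory of étale ring spectra.
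- Richter [Ri] proved that flat separable extensions are formally étale, that norms preserve separability, and that the Burnside functor has no nontrivial connected Galois extension.
- Liang [Li] proved étale rigidity for $\mathbb E_\infty$-algebras in $G$-spectra, that is, without norms.
- Naumann, Pol and Ramzi showed that dualizable separable algebras in $G$-spectra come from finite $G$-sets when $G$ is a $p$-group (see [NPR, §1.2]). As I recall it, their work also proves this for normed algebras when $G$ is solvable, and gives counterexamples for nonsolvable $G$. We do not use these results.

### Results

Let $\Phi^Hk$ be the quotient of $k(H)$ by the transfers from proper subgroups. Norms induce ring maps $N_K^H:\Phi^Kk\to\Phi^Hk$. These make $\Phi k$ a functor from the orbit category $\mathcal O_G$ to commutative rings.

Let $K\triangleleft H$ have prime index. A **gluing point** for $K\triangleleft H$ is a homomorphism $\xi:\Phi^Hk\to\Omega$ to an algebraically closed field that kills $\ker(\operatorname{res}^H_K)$.

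A *$\Phi k$-algebra* is a functor $G/H\mapsto C_H$ from $\mathcal O_G$ to commutative rings, with a map $\Phi k\to C$. Write $C_H(\xi)$ for the set of extensions of $\xi$ to $C_H$. Call $C$ **admissible** if every $\Phi^Hk\to C_H$ is étale and, for every gluing point $\xi$, the map
$$C_H(\xi)\longrightarrow C_K(\xi\circ N_K^H)^{H/K}\tag{$*$}$$
is bijective.

**Theorem A (classification).** *Let $k$ be any $G$-Tambara functor.*

1. *The functor $\Phi$ is an equivalence from étale $k$-algebras to admissible $\Phi k$-algebras. An étale algebra $\ell$ is finite over $k$ if and only if each $\Phi^H\ell$ is finite over $\Phi^Hk$.*
2. *If $\ell$ is étale and $T$ is any $k$-algebra, then $\operatorname{Hom}_k(\ell,T)\cong\operatorname{Hom}_{\Phi k}(\Phi\ell,\Phi T)$.*
3. *A $k$-algebra $\ell$ is étale if and only if it is flat and every $\Phi^Hk\to\Phi^H\ell$ is étale.*

A *normed ring* is a $G$-$\mathbb E_\infty$-ring spectrum with all norms. A map $R\to S$ of normed rings is *étale* if $\underline\pi_0R\to\underline\pi_0S$ is étale and the natural maps $\underline\pi_nR\boxtimes_{\underline\pi_0R}\underline\pi_0S\to\underline\pi_nS$ are isomorphisms for all $n$.

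**Theorem B (rigidity).** *For any normed ring $R$, the functor $\underline\pi_0$ is an equivalence from étale normed $R$-algebras to étale $\underline\pi_0R$-algebras. If $S$ is étale and $T$ is any normed $R$-algebra, then*
$$\operatorname{Map}_R(S,T)\simeq\operatorname{Hom}_{\underline\pi_0R}(\underline\pi_0S,\underline\pi_0T).$$

For a $G$-space $X$, let $X\odot-$ be the left adjoint of $T\mapsto T^X=F(X_+,T)$ on normed rings. As a $G$-spectrum, $S^1\odot R$ is equivariant topological Hochschild homology $\mathrm{ETHH}(R)$ (see [CGKW]). For $G=C_2$, the spectrum $S^\sigma\odot R$ is Real topological Hochschild homology $\mathrm{THR}(R)$.

**Theorem C (base change).** *Let $R\to S$ be étale. If a map of $G$-spaces $X\to Y$ induces bijections $\pi_0X^H\to\pi_0Y^H$ for all $H$, then*
$$(X\odot S)\otimes_{X\odot R}(Y\odot R)\simeq Y\odot S .$$
*In particular, $S\otimes_R\mathrm{ETHH}(R)\simeq\mathrm{ETHH}(S)$. Moreover, $X\odot R\to X\odot S$ is étale for every finite $G$-CW complex $X$. For example, $\mathrm{THR}(R)\to\mathrm{THR}(S)$ is étale.*

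This proves the base change formula proposed in [Wi]. Two cases of Theorem A are especially explicit.

**Corollary D.** *Evaluation at $G/e$ is an equivalence from étale $k$-algebras to étale $k(e)$-algebras with semilinear $G$-action if and only if every restriction $k(H)\to k(e)$ has nil kernel. In that case finite algebras correspond to finite algebras.*

This covers all fixed point Tambara functors and, by [Na, Theorem 4.32], all Tambara fields. For example, let $\Lambda$ be a ring with connected spectrum. The finite étale algebras over the constant functor $\underline\Lambda$ correspond to finite continuous $\pi_1^{\text{ét}}(\operatorname{Spec}\Lambda)\times G$-sets. The classification in [Wi] is the case of an algebraically closed field.

**Corollary E.** *The following categories are equivalent:*

1. *finite étale algebras over the Burnside Tambara functor $A$;*
2. *normed rings whose underlying $\mathbb E_\infty$-algebra in $G$-spectra is dualizable and separable;*
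3. *the opposite of the category of presheaves of finite sets on the orbits $G/P$ with $P$ perfect.*

We also show that étale maps are separable and are preserved by norms (§3). Finally, we prove the Hilbert basis theorem over $A$ for every finite group (Proposition 7.1). Sun [Su] proved it for Dedekind groups and some other families.

## 2. Preliminaries

### Tambara functors

We use the following standard facts [Str, HM]. Sifted colimits of Tambara functors are levelwise, and pushouts are relative box products. An algebra is finitely presented exactly when it is compact. The restriction functor $\operatorname{Res}_H$ has a right adjoint and a left adjoint $N_H^G$.

The free Tambara functor $A[X]$ represents $T\mapsto T(X)$, and $\operatorname{Res}_HA[X]=A[\operatorname{Res}_HX]$. The group $A[X](U)$ has as a basis the classes of bispans $X\leftarrow Y\to V\to U$ with $V$ an orbit. The free $k$-module on a finite $G$-set $X$ is $k_X=k(X\times-)$.

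Define ideals of $k(H)$ by
$$\mathfrak t_H=\sum_{K<H}\operatorname{im}\operatorname{tr}_K^H,\qquad \mathfrak j_H=\bigcap_{K<H}\ker\operatorname{res}^H_K .$$
In particular $\mathfrak t_e=0$ and $\mathfrak j_e=k(e)$. Frobenius reciprocity gives $\mathfrak t_H\mathfrak j_H=0$.

On Mackey functors, $\Phi^H$ preserves colimits and is symmetric monoidal. The module $\Phi^Hk_X$ is free over $\Phi^Hk$ on the set $X^H$.

For a map of orbits $f:U\to U'$ and a map $q:Y\to U$, the exponential formula gives
$$N_f\operatorname{tr}_q(y)\equiv\sum_{\sigma\text{ a section of }q}N_f(\sigma^*y)\pmod{\text{proper transfers}}.$$
So $N_f$ induces a ring map on $\Phi$, as asserted in §1. The functor $k\mapsto\Phi k$ preserves sifted colimits and finite coproducts, hence all colimits. The ring $\Phi A[X](U)$ is polynomial on the finitely many classes of spans $X\leftarrow V\to U$ with $V$ an orbit.

**Lemma 2.1.** *A map of $k$-modules $M\to M'$ that is surjective on every $\Phi^H$ is surjective. If it is bijective on every $\Phi^H$ and $M'$ is flat, it is an isomorphism.*

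*Proof.* A module with all $\Phi^H$ zero is zero, by induction on $|H|$. Apply this first to the cokernel.

In the second case, let $Z$ be the kernel. The sequence $0\to Z\to M\to M'\to0$ stays exact after any box product, because $M'$ is flat. The same holds after restriction to $H$, which preserves flatness by Lemma 3.1 below. Now $\Phi^H$ is the top level of the box product with $\Phi^Hk$, viewed as a $\operatorname{Res}_Hk$-module concentrated at $H$. Hence $\Phi^HZ=0$ for all $H$. ∎

The next lemma is a form of the twin, or ghost, construction [Th, CMQSV].

**Lemma 2.2.** *The functor $\Phi$ has a right adjoint $\Gamma$. For a $\Phi k$-algebra $D$, there is a Weyl-equivariant splitting of $k(H)$-algebras $(\Gamma D)(H)=D_H\times D'$ with $\mathfrak j_HD'=0$.*

*Proof.* The adjoint exists because $\Phi$ preserves colimits. The description of $\Phi A[X]$ gives
$$(\Gamma D)(X)=\operatorname{Hom}(\Phi A[X],D)=\prod_{[v:V\to X]}D(V)^{\operatorname{Aut}(v)},$$
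where the product runs over isomorphism classes of orbits over $X$. The $v$-component is restriction along $v$ followed by the counit, so it is a ring map. For $X=G/H$, separate the factor $v=\mathrm{id}$ from the others. ∎

### Normed rings

Normed rings form the presentable $\infty$-category underlying commutative orthogonal $G$-ring spectra. We use the following results.

**(S1)** The forgetful functor $U$ to $\mathbb E_\infty$-algebras in $\mathrm{Sp}^G$ is conservative and preserves limits and colimits. The free normed ring on $M$ is $\mathbb PM=\bigvee_n(E_G\Sigma_n)_+\wedge_{\Sigma_n}M^{\wedge n}$ [HHR, Appendix B].

**(S2)** Restriction of normed rings has a left adjoint, given on underlying $\mathbb E_\infty$-algebras by the norm $N_H^G:\mathrm{Sp}^H\to\mathrm{Sp}^G$. The norm is symmetric monoidal and preserves sifted colimits and connectivity. It sends $\Sigma^\infty_+X$ to $\Sigma^\infty_+\operatorname{Map}_H(G,X)$ [HHR; BH, §9].

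**(S3)** The functor $\underline\pi_0$ takes values in Tambara functors. Every Tambara functor $T$ is $\underline\pi_0$ of an Eilenberg–Mac Lane normed ring. Homotopy classes of maps into it from a connective normed ring $R$ are the maps $\underline\pi_0R\to T$ [Ul, Theorems 5.1 and 5.2]. By adjunction, $\underline\pi_0N_H^GR\cong N_H^G\underline\pi_0R$ for connective $R$.

**(S4)** Theorem B holds for the trivial group [Lu, Theorem 7.5.0.6 and Corollary 7.5.4.6].

## 3. Flatness, separability and norms

Let $R$ be a normed ring and $k=\underline\pi_0R$. Call an $R$-module $M$ *flat* if $\underline\pi_0M$ is flat over $k$ and $\underline\pi_nR\boxtimes_k\underline\pi_0M\cong\underline\pi_nM$ for all $n$. For flat $M$ and every $R$-module $Q$,
$$\underline\pi_nQ\boxtimes_k\underline\pi_0M\cong\underline\pi_n(Q\otimes_RM).\tag{1}$$
Indeed, both sides are homology theories in $Q$. They agree on the *finite free* modules $R\otimes X_+$, with $X$ a finite $G$-set, and these generate.

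The next lemma is Lazard's theorem; compare [Lu, §7.2.2] and [Li].

**Lemma 3.1.** *An $R$-module is flat if and only if it is a filtered colimit of finite free modules. The same holds for modules over a Tambara functor.*

*Proof.* Such colimits are flat. Conversely, let $M$ be flat. Choose a sum $F$ of finite free modules and a map $F\to M$ that is surjective on $\underline\pi_0$.

A compact module $Q$ is dualizable, and (1) applied to $Q^\vee$ shows that $[Q,F]\to[Q,M]$ is surjective. So every map $Q\to M$ factors through a finite free module. The finite free modules over $M$ therefore form a filtered, cofinal subcategory of the compact modules over $M$. Their colimit is $M$.

The algebraic statement follows by taking Eilenberg–Mac Lane spectra. ∎

**Corollary 3.2.** *Restriction and $N_H^G$ preserve flat maps, both of normed rings and of Tambara functors. The functor $\Phi^H$ sends flat maps of Tambara functors to flat ring maps.*

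*Proof.* Restriction, $\Phi^H$ and the spectral norm induce functors on modules that preserve filtered colimits and finite free modules. The statement for the algebraic norm follows from the spectral one by (S3). ∎

For a map $k\to\ell$, let $I$ be the kernel of the multiplication $\mu:\ell\boxtimes_k\ell\to\ell$. Hill's differentials are $I/I^{>1}$, where $I^{>1}$ is generated by the products and nontrivial norms of elements of $I$. In particular $I^2\subseteq I^{>1}$. Also, $I^{>1}(H)$ lies in the ideal generated by $I(H)^2$ and the transfers and norms of the $I(K)$ with $K<H$.

**Proposition 3.3.** *For a flat, finitely presented map $k\to\ell$, the following are equivalent:*

- (a) *it is étale;*
- (b) *$I$ is generated, as a module, by an idempotent at level $G$;*
- (c) *$\mu$ is flat.*

*Proof.* Put $T=\ell\boxtimes_k\ell$. Clearly (b) implies (c). If (c) holds, the map $I/I^2=I\boxtimes_T\ell\to\ell$ is both injective and zero. This gives (a).

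Assume (a). As a Green $k$-algebra, $\ell$ is generated by finitely many elements $x_i$, namely the norms of restrictions of its Tambara generators. So $I$ is a finitely generated $T$-module, generated by the $x_i\otimes1-1\otimes x_i$.

Let $\epsilon\in I(G)$ be an idempotent, initially $0$, and put $I'=(1-\epsilon)I$. Suppose $I'\neq0$, and take $H$ minimal with $I'(H)\neq0$. For $K<H$ and $x\in I(K)$ we have $x=\epsilon x$. Hence
$$N_K^Hx=N_K^H(\epsilon)\,N_K^H(x)\in I(H)^2,\qquad \operatorname{tr}_K^Hx\in\epsilon I(H).$$
Since $I=I^{>1}$, it follows that $I'(H)=I'(H)^2$. The ideal $I'(H)=\Phi^HI'$ is finitely generated, so it is generated by an idempotent $\delta$.

Set $\epsilon'=1-(1-\epsilon)N_H^G(1-\delta)$. This is an idempotent killed by $\mu$. By the double coset formula, $1-\delta$ divides $\operatorname{res}^G_HN_H^G(1-\delta)$. So $(1-\epsilon')I$ is contained in $I'$ and vanishes at $H$. After finitely many such steps we reach $I=\epsilon T$. ∎

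**Corollary 3.4.** *Étale maps are preserved by composition, base change, restriction, $N_H^G$ and $\Phi^H$. Maps between étale $k$-algebras are étale. Étale $k$-algebras are closed under finite colimits.*

*Proof.* Composition and base change are treated in [Wi, §4]. The three functors preserve pushouts, finite presentation and flatness, so they preserve condition (c).

By (b), $\mu$ is étale. A map $\ell\to\ell'$ of étale algebras factors as $\ell\to\ell\boxtimes_k\ell'\to\ell'$. These two maps are base changes of $k\to\ell'$ and of $\mu$, so the composite is étale. Closure under pushouts, and hence under finite colimits, follows. ∎

## 4. The points of a Tambara functor

This section extends Dress's description [Dr] of the primes of the Burnside ring to an arbitrary Tambara functor $k$.

### Characteristic polynomials

Let $X$ be a finite $G$-set, let $a_1,\dots,a_m\in k(X)$, and put $a_0=1$. Regard $(a_0,\dots,a_m)$ as an element of $k(X\times\{0,\dots,m\})$.

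For $d\in\mathbb N^m$, let $Y_d$ be the $G$-set of functions $c:X\to\{0,\dots,m\}$ that take each value $i\geq1$ exactly $d_i$ times. Apply restriction, norm and transfer along
$$X\times\{0,\dots,m\}\longleftarrow X\times Y_d\longrightarrow Y_d\longrightarrow G/G,$$
where the first map is $(x,c)\mapsto(x,c(x))$. Take the result as the coefficient of $t^d$ in a polynomial $\chi_X\in k(G)[t_1,\dots,t_m]$.

This polynomial has constant term $1$ and degree at most $|X|$. The base change formulas and Frobenius reciprocity give the following properties.

- Its formation commutes with restriction to subgroups.
- $\chi_{X\sqcup X'}=\chi_X\chi_{X'}$.
- $\chi_{G/G}=1+\sum_i a_it_i$.
- $\chi_X=1$ if $a_1=\dots=a_m=0$, since the norm of $0$ along a surjection is $0$.

**Lemma 4.1.** *Every restriction $k(H)\to k(K)$ is integral.*

*Proof.* We may assume $H=G$. Take $X=G/K$, $n=|X|$ and a single element $a\in k(K)$. The $K$-set $X$ has the fixed point $eK$, so $\operatorname{res}^G_K\chi_X=(1+at)Q(t)$ with $\deg Q\leq n-1$. Thus $a$ is a root of the monic polynomial $t^n\chi_X(-1/t)$. ∎

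### Sources

A *point* at level $H$ is a homomorphism $\xi:k(H)\to\Omega$ to an algebraically closed field. It is *geometric* if $\xi(\mathfrak t_H)=0$, and *primitive* if $\xi(\mathfrak j_H)\neq0$. Primitive points are geometric, since $\mathfrak t_H\mathfrak j_H=0$.

A *source* of $\xi$ is a pair $(P,\theta)$, where $P\leq H$, the point $\theta$ at level $P$ is primitive, and $\xi=\theta\circ\operatorname{res}^H_P$.

**Lemma 4.2.** *Every point at level $H$ has a source, and the source is unique up to $H$-conjugacy.*

*Proof.* If $\xi$ is not primitive, it extends along the integral injection $k(H)/\mathfrak j_H\to\prod_{K<H}k(K)$. So it extends to some $k(K)$ with $K<H$. Existence follows by induction.

For uniqueness, assume $H=G$. Let $(P,\theta)$ and $(P',\theta')$ be sources with $|P'|\leq|P|$. Take $X=G/P$ and $a_1,\dots,a_m\in\mathfrak j_P$. The $a_i$ vanish on the $P'$-orbit of $gP$ unless $gPg^{-1}=P'$. Writing $c_g$ for conjugation, we obtain
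$$\xi(\chi_X)=\prod_{gP:\ gPg^{-1}=P'}\Big(1+\sum_i\theta'(c_ga_i)\,t_i\Big).$$
The same computation with $(P,\theta)$ shows that $1+\sum_i\theta(a_i)t_i$ divides $\xi(\chi_X)$.

Suppose that no $\theta'c_g$ agrees with $\theta$ on $\mathfrak j_P$. Include among the $a_i$ a witness for each $g$, and an element $a$ with $\theta(a)\neq0$. This contradicts unique factorization in $\Omega[t_1,\dots,t_m]$.

So $\theta=\theta'c_g$ on $\mathfrak j_P$ for some $g$. The formula $\theta(x)=\theta(xa)/\theta(a)$ then gives equality on $k(P)$. ∎

**Lemma 4.3.** *Let $(P,\theta)$ be a source of a point $\xi$ at level $H$, and let $p$ be the characteristic exponent of $\Omega$. Then $\xi$ is geometric if and only if $H$ fixes $(P,\theta)$ and $[H:P]$ is a power of $p$.*

*Proof.* Since $\theta$ is geometric, the double coset formula gives, for $S\leq H$,
$$\xi\circ\operatorname{tr}_S^H=\sum_{hS\in(H/S)^P}\lambda_h .$$
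Here $\lambda_h$ is the point at level $S$ with source $(h^{-1}Ph,\theta c_h)$.

Suppose the stated conditions hold and $S<H$. The sum is then either empty or has $[H:S]$ equal terms, with $[H:S]$ a positive power of $p$. So it vanishes.

Conversely, let $D\leq H$ be the stabilizer of $(P,\theta)$. Let $S/P$ be a Sylow $p$-subgroup of $D/P$, taking $S=P$ in characteristic zero. By Lemma 4.2, $\lambda_h=\lambda_1$ exactly when $h\in D$. So $\lambda_1$ occurs with multiplicity $[D:S]$, which is nonzero in $\Omega$. By linear independence of characters, $\xi\circ\operatorname{tr}_S^H\neq0$. If $\xi$ is geometric, this forces $S=H$. ∎

**Lemma 4.4.** *Let $K\triangleleft H$ have prime index $p$. The gluing points for $K\triangleleft H$ are exactly the points $\xi=\eta\circ\operatorname{res}^H_K$, where $\eta$ is an $H$-invariant geometric point at level $K$ of characteristic $p$. They satisfy*
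$$\xi(N_K^Hx)=\eta(x)^p.\tag{2}$$
*Every geometric point at level $H$ that is not primitive is a gluing point for some $K$.*

*Proof.* By Lemma 4.1, a gluing point $\xi$ extends to a point $\eta$ at level $K$. A source of $\eta$ is also a source of $\xi$. Lemma 4.3 for $\xi$ shows that the characteristic is $p$ and that $\eta$ is $H$-invariant. Lemma 4.3 for $\eta$ then shows that $\eta$ is geometric.

Conversely, let $\eta$ be as stated and let $S<H$. If $S\neq K$, then $\operatorname{res}^H_K\operatorname{tr}_S^H$ lands in $\mathfrak t_K$. If $S=K$, then $\eta\operatorname{res}^H_K\operatorname{tr}_K^H=p\eta=0$. So $\eta\operatorname{res}^H_K$ is a gluing point. Equation (2) follows from $\operatorname{res}^H_KN_K^Hx=\prod_{h\in H/K}c_hx$.

For the last assertion, let $(P,\theta)$ be a source. By Lemma 4.3, $H/P$ is a nontrivial $p$-group. Take $K/P$ normal of index $p$. ∎

**Lemma 4.5.** *An idempotent of $k(G)$ is determined by its images in the rings $\Phi^Hk$. A conjugation-invariant family of idempotents $u_H\in\Phi^Hk$ comes from an idempotent of $k(G)$ provided that $\xi(u_H)=\xi(N_K^Hu_K)$ at every gluing point.*

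*Proof.* By Lemmas 4.1 and 4.2, the map
$$\coprod_H\operatorname{Spec}\Phi^Hk\longrightarrow\operatorname{Spec}k(G)$$
is closed and surjective. This proves the first assertion. It also reduces the second to showing that the $\{0,1\}$-valued function $(u_H)$ is constant on fibres.

By Lemma 4.4 and induction, its value at a geometric point equals its value at a source of that point. Two primes in the same fibre are represented by geometric points that induce the same point of $k(G)$. Their sources are conjugate by Lemma 4.2. ∎

## 5. Proof of Theorem A

### Flatness forces the gluing condition

**Proposition 5.1.** *If $\ell$ is a flat $k$-algebra, then $C=\Phi\ell$ satisfies $(*)$.*

*Proof.* Let $\xi=\eta\operatorname{res}^H_K$ be a gluing point of $k$, with $p=[H:K]$. Restrict to $H$ and let $Z=\ker(k\to k_{H/K})$. Flatness gives $Z\boxtimes_k\ell=\ker(\ell\to\ell_{H/K})$. Since $\Phi^H$ is monoidal, the image of $\ker(\ell(H)\to\ell(K))$ in $\Phi^H\ell$ is generated by $Z(H)$. Hence every extension of $\xi$ to $\Phi^H\ell$ is a gluing point of $\ell$.

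By Lemma 4.4, these extensions correspond bijectively to the $H$-invariant extensions $\eta'$ of $\eta$ to $\Phi^K\ell$. By (2), the map $(*)$ becomes $\eta'\mapsto(\eta')^p$. This is bijective because Frobenius is an automorphism of $\Omega$. ∎

Together with Corollary 3.4, this shows that $\Phi$ takes étale algebras to admissible ones.

### Proof of part (2)

After base change to $T$, we may assume $T=k$.

Suppose $f,g:\ell\to k$ satisfy $\Phi f=\Phi g$. The map $(f,g):\ell\boxtimes_k\ell\to k$ sends the idempotent of Proposition 3.3 to an idempotent that vanishes in every $\Phi^Hk$. That idempotent is zero by Lemma 4.5. So $(f,g)$ factors through $\mu$, and $f=g$.

Now let $s:\Phi\ell\to\Phi k$ be a map of $\Phi k$-algebras. Since $\Phi^H\ell$ is étale, $\ker s_H=(1-u_H)$ for a unique idempotent $u_H$. Let $\xi'$ be a gluing point of $\ell$. It lies over a gluing point $\xi$ of $k$. Writing $N=N_K^H$, injectivity of $(*)$ gives
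$$\xi'(u_H)=1\iff\xi'=\xi s_H\iff\xi'N=\xi Ns_K\iff\xi'(Nu_K)=1 .$$
By Lemma 4.5, the $u_H$ come from an idempotent $u\in\ell(G)$.

The module $u\ell$ is flat, and $k\to u\ell$ is bijective on every $\Phi^H$. By Lemma 2.1 it is an isomorphism.

We claim that $(1-u)\ell$ is closed under norms. It suffices to show that each idempotent $u\cdot N_K^H(1-u)\in\ell(H)$ is zero. For $L\leq H$, its image in $\Phi^L\ell$ is $u_L$ times a nonempty product of elements $N_{L'}^L(1-u_{L'})$. These factors lie in $\ker s_L$, because $s$ is natural. So all the images vanish, and Lemma 4.5 proves the claim.

Thus $\ell\to\ell/(1-u)\ell\cong k$ is a map of Tambara $k$-algebras inducing $s$. ∎

### Constructing étale algebras

An *$H$-neighbourhood* is an étale $k(H)$-algebra $B$ such that $k(H)/\mathfrak j_H\to B/\mathfrak j_HB$ is an isomorphism. Form the $H$-Green functor
$$k\{B\}=\operatorname{Res}_Hk\otimes_{k(H)}B.$$
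Its value is $B$ at $H$, and $k(K)$ at each $K<H$.

For $K<H$, define $N_K^H$ to be the norm of $k$ followed by $k(H)\to B$. Write the Tambara axioms orbit by orbit, as in [HM]. Every axiom that involves a nontrivial norm has all its inputs at proper subgroups, so it is inherited from $k$. Thus $k\{B\}$ is an $H$-Tambara functor.

For any $\operatorname{Res}_Hk$-algebra $T$,
$$\operatorname{Hom}_{\operatorname{Res}_Hk}(k\{B\},T)=\operatorname{Hom}_{k(H)}(B,T(H)).\tag{3}$$
Compatibility with restrictions is automatic, because there is only one $k(H)$-algebra map $B\to T(K)$ for $K<H$. Compatibility with transfers and norms is automatic, because they factor through $k(H)$.

By (3), $k\{B\}$ is finitely presented. It is flat, since the box product with it is $-\otimes_{k(H)}B$. It satisfies Proposition 3.3(b), since $B$ does. So it is étale. By Corollary 3.4,
$$M=k\boxtimes_{N_H^G\operatorname{Res}_Hk}N_H^G\,k\{B\}$$
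is an étale $k$-algebra. It represents $T\mapsto\operatorname{Hom}_{k(H)}(B,T(H))$.

Suppose that $B$ carries a semilinear action of the Weyl group $W=\operatorname{Aut}(G/H)$. Then $W$ acts on this functor by conjugation, and hence on $M$ by $k$-algebra automorphisms. Let $k\langle B\rangle$ be the colimit of this action. It is a finite colimit of étale algebras, so it is étale, and
$$\operatorname{Hom}_k(k\langle B\rangle,T)=\operatorname{Hom}^W_{k(H)}(B,T(H)).\tag{4}$$

By (4) and Lemma 2.2, every $\Phi k$-algebra $D$ satisfies
$$\operatorname{Hom}_{\Phi k}(\Phi k\langle B\rangle,D)=\operatorname{Hom}^W_{\Phi^Hk}(B/\mathfrak t_HB,D_H).\tag{5}$$
Let $\mathcal L$ denote left Kan extension from the full subcategory of $\mathcal O_G$ on $G/H$. Then (5) says that $\Phi k\langle B\rangle=\Phi k\otimes_{\mathcal L\Phi^Hk}\mathcal L(B/\mathfrak t_HB)$. Consequently,
$$\Phi^Hk\langle B\rangle=B/\mathfrak t_HB,\qquad\Phi^Kk\langle B\rangle=\Phi^Kk\ \text{ if $K$ contains no conjugate of $H$}.\tag{6}$$

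**Proposition 5.2.** *Every admissible $C$ is isomorphic to $\Phi k_r$ for some finite tower $k=k_0\to\dots\to k_r$ with $k_{i+1}=k_i\langle B_i\rangle$.*

*Proof.* Choose $H$ of least order such that $\Phi^Hk\to C_H$ is not an isomorphism. Write $E=k(H)$, $\mathfrak t=\mathfrak t_H$ and $\mathfrak j=\mathfrak j_H$.

By Lemma 4.4, every point $\xi$ of $E/(\mathfrak t+\mathfrak j)$ is a gluing point. By $(*)$ and the choice of $H$, the set $C_H(\xi)$ is a singleton. So the étale map $E/(\mathfrak t+\mathfrak j)\to C_H/\mathfrak jC_H$ is an isomorphism.

We have $(\mathfrak t\cap\mathfrak j)^2=0$ and
$$E/(\mathfrak t\cap\mathfrak j)=E/\mathfrak t\times_{E/(\mathfrak t+\mathfrak j)}E/\mathfrak j .$$
We use two classical facts. Étale algebras lift uniquely along square-zero extensions. Étale algebras over a fibre product of surjections are equivalent to pairs of étale algebras with an isomorphism over the common quotient ([Fe]; [St, More on Algebra, "Fibre products of rings, III"]).

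Patching $C_H$ with $E/\mathfrak j$ therefore gives an $H$-neighbourhood $B$ with $B/\mathfrak tB=C_H$. By functoriality, $B$ inherits the semilinear $W$-action.

By (5) and (6), we get a map $\Phi k\langle B\rangle\to C$ that is an isomorphism at $H$. Nothing changes at the other conjugacy classes of subgroups of order at most $|H|$.

Finally, $C$ is admissible over $k\langle B\rangle$. Its structure maps are étale, being maps between étale algebras. A gluing point of $k\langle B\rangle$ lies over a gluing point $\xi$ of $k$. The bijections $(*)$ at $\xi$ for $C$ and for $\Phi k\langle B\rangle$ form a commutative square, so they induce bijections on fibres.

We may therefore replace $k$ by $k\langle B\rangle$ and repeat. Each conjugacy class is treated at most once. ∎

Part (2) and Proposition 5.2 prove the equivalence in part (1). For the finiteness statement, $\Phi^H$ preserves finitely generated modules. Conversely, lifts of generators of all the $\Phi^H\ell$ generate $\ell$, by Lemma 2.1.

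For part (3), let $\ell$ be flat with every $\Phi^H\ell$ étale. Then $\Phi\ell$ is admissible by Proposition 5.1. Parts (1) and (2) give an étale algebra $\ell'$ and a map $\ell'\to\ell$ that is bijective on every $\Phi^H$. It is an isomorphism by Lemma 2.1. The converse is Corollary 3.4. This proves Theorem A. ∎

## 6. Proofs of Theorems B and C

We lift the tower of Proposition 5.2 to spectra. The next lemma supplies the norms.

**Lemma 6.1.** *Let $R$ be a normed $H$-ring. Let $F$ be left adjoint to the forgetful functor $U$ from normed $R$-algebras to $\mathbb E_\infty$-$R$-algebras in $\mathrm{Sp}^H$. If $R\to S_0$ is an $\mathbb E_\infty$-map that is an equivalence on every proper subgroup, then $S_0\to UFS_0$ is an equivalence.*

*Proof.* Such algebras $S_0$ form a subcategory $\mathcal E$ that is closed under colimits. Let $\mathcal P$ be the family of proper subgroups. The algebras $R\otimes\operatorname{Sym}(M)$, with $M=\Sigma^i\widetilde E\mathcal P$ and $i\in\mathbb Z$, lie in $\mathcal E$.

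These algebras detect equivalences in $\mathcal E$. Indeed, the fibre $Z$ of a map in $\mathcal E$ vanishes on proper subgroups, so $[\Sigma^i\widetilde E\mathcal P,Z]^H=\pi_i^HZ$. Hence they generate $\mathcal E$ under colimits.

By (S1), $UF$ preserves colimits. So it suffices to show that $\operatorname{Sym}(M)\to\mathbb PM$ is an equivalence. In degree $n$ this map is induced by $E\Sigma_n\to E_H\Sigma_n$. The relative cells have as isotropy groups the graphs of nontrivial homomorphisms $L\to\Sigma_n$, with $L\leq H$.

The cofibre is therefore built from spectra $H_+\wedge_LM^{\wedge X}$, where $X$ is a finite $L$-set with nontrivial action. Each $M^{\wedge X}$ has a smash factor $N_K^L\operatorname{Res}_KM$ with $K<L$, and this factor is zero. ∎

**Proof of Theorem B.** Call $R\to S$ *rigid* if it is étale and satisfies the mapping formula of the theorem. It suffices to realize every étale $\underline\pi_0R$-algebra by a rigid $R$-algebra. Any étale $S'$ then receives a map from a rigid algebra that is an isomorphism on $\underline\pi_0$, and hence on every $\underline\pi_n$.

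*Closure properties.* By (1) and the universal properties, rigid maps are closed under composition and base change. Rigid maps of connective rings are preserved by $N_H^G$. This follows from Corollaries 3.2 and 3.4, (S3) and adjunction.

A map between rigid $R$-algebras is flat, by Corollary 3.4. By (1), a pushout of rigid $R$-algebras is then étale, and its $\underline\pi_0$ is the algebraic pushout. So it is rigid. Algebraic maps between the $\underline\pi_0$ of rigid algebras lift. Hence the étale algebras that have a rigid realization are closed under finite colimits.

*Reduction to the connective case.* The colimit closure of the rings $\mathbb P(G/H_+)$ is coreflective and consists of connective rings. The coreflection $R^c\to R$ is an equivalence on each $\Omega^\infty(-)^H$, so it is an isomorphism on $\underline\pi_0$. By base change, we may assume that $R$ is connective.

*The basic case.* By Theorem A and Proposition 5.2, every étale map is a composite of maps of the form $k\to k\langle B\rangle$. Each of these is obtained from $\operatorname{Res}_Hk\to k\{B\}$ by a norm, a base change and a finite colimit. So it remains to realize $k\{B\}$, when $R$ is a normed $H$-ring with $\underline\pi_0R=k$.

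By (S4), $B$ lifts to an étale algebra $\widetilde B$ over the $\mathbb E_\infty$-ring $R^H$. Using inflation, form the $\mathbb E_\infty$-algebra $S_0=R\otimes_{R^H}\widetilde B$ in $\mathrm{Sp}^H$. Fixed points preserve colimits, so
$$\pi_n^KS_0=\pi_n^KR\otimes_{k(H)}B .$$
Thus $R\to S_0$ is flat and is an equivalence on proper subgroups.

By Lemma 6.1, the normed ring $S=FS_0$ has underlying algebra $S_0$. The nontrivial norms on $\underline\pi_0S$ are determined by those of $k$, so $\underline\pi_0S=k\{B\}$. Adjunction and (S4) give
$$\operatorname{Map}_R(S,T)\simeq\operatorname{Map}_{R^H}(\widetilde B,T^H)\simeq\operatorname{Hom}_{k(H)}(B,\pi_0^HT).$$
By (3), $S$ is rigid. ∎

**Proof of Theorem C.** Fix a normed ring $T$. By Theorem B, the square
$$\begin{array}{ccc}\operatorname{Map}(S,T^V)&\longrightarrow&\operatorname{Map}(R,T^V)\\ \downarrow&&\downarrow\\ \operatorname{Hom}(\underline\pi_0S,\underline\pi_0T^V)&\longrightarrow&\operatorname{Hom}(\underline\pi_0R,\underline\pi_0T^V)\end{array}$$
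is cartesian, naturally in the orbit $V$. It is therefore a cartesian square of $G$-spaces.

Map $X$ and $Y$ into this square. The bottom row has discrete fixed point spaces, so by hypothesis it gives the same result for $X$ and $Y$. Cancellation for cartesian squares yields
$$\operatorname{Map}(Y\odot S,T)\simeq\operatorname{Map}(X\odot S,T)\times_{\operatorname{Map}(X\odot R,T)}\operatorname{Map}(Y\odot R,T).$$
This is the first assertion. The formula for $\mathrm{ETHH}$ is the case $*\to S^1$.

By the proof of Theorem B, every étale map is a base change of an étale map of connective rings. So norms preserve all étale maps. Since $G/H\odot R=N_H^G\operatorname{Res}_HR$, the map $X\odot R\to X\odot S$ is étale when $X$ is an orbit. It is also étale when $X$ is empty.

The class of such $X$ is closed under homotopy pushouts, because étale algebras are closed under base change and pushouts. So it contains all finite $G$-CW complexes. ∎

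## 7. Applications

**Proof of Corollary D.** Every étale $k(e)$-algebra $B$ is an $e$-neighbourhood. By (4) and (6), $B\mapsto k\langle B\rangle$ is a fully faithful left adjoint to evaluation at $G/e$. The Kan extension formula shows that $\Phi^Hk\langle B\rangle$ is a quotient of $\Phi^Hk\otimes_{k(e)}B$. So both adjoints preserve finiteness.

By Lemma 4.2, the kernels of the maps $k(H)\to k(e)$ are all nil exactly when no nontrivial subgroup carries a primitive point.

Suppose this holds. Then every geometric point at a level $H\neq e$ is a gluing point. For étale $\ell$, the counit $k\langle\ell(e)\rangle\to\ell$ is an isomorphism on $\Phi^e$. By $(*)$ and induction on $|H|$, it is bijective on the geometric fibres of every $\Phi^H$. So it is an isomorphism on every $\Phi^H$, and hence an isomorphism.

Otherwise, there are $H\neq e$ and $a\in\mathfrak j_H$ such that $a$ is nonzero at some geometric point. Take
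$$B=k(H)\times\prod_{w\in W}k(H)[1/wa].$$
By (6), the map $k\to k\langle B\rangle$ is an isomorphism at $G/e$ but not on $\Phi^H$. So evaluation is not an equivalence. ∎

**Proposition 7.1 (Hilbert basis theorem).** *Suppose that $k(G)$ is Noetherian and every $k(H)$ is finite over it; for example, $k=A$. If $T$ is a finitely generated $k$-algebra, then every $T(H)$ is a finitely generated $k(G)$-algebra. Consequently, ideals of $T$ satisfy the ascending chain condition, and $T$ is finitely presented.*

*Proof.* Induct on $|G|$. Restriction preserves finite generation, so the claim holds for $T(H)$ with $H<G$. The $k(G)$-algebra $\Phi^GT$ is finitely generated, by §2.

By Lemma 4.1, there is a finitely generated $k(G)$-subalgebra $E\subseteq T(G)$ that surjects onto $\Phi^GT$ and over which every $T(H)$ with $H<G$ is finite. Transfers are $E$-linear, so the transfer ideal of $T(G)$ is a finite $E$-module. Hence $T(G)$ is finite over $E$.

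Every level of $T$ is now Noetherian, which gives the chain condition. Applying this to a free algebra that surjects onto $T$ gives finite presentation. ∎

**Proof of Corollary E.** *Equivalence of (1) and (3).* The diagram $\Phi A$ is constant at $\mathbb Z$. By Minkowski's theorem, every finite étale $\mathbb Z$-algebra is a power of $\mathbb Z$. So a levelwise finite étale $\Phi A$-algebra has the form $\mathbb Z^F$, for a presheaf $F$ of finite sets on $\mathcal O_G$.

If $K\triangleleft H$ has prime index $p$, then $|X^H|\equiv|X^K|\pmod p$ for every finite $H$-set $X$. So $\mathbb Z\to\overline{\mathbb F}_p$ is a gluing point. Admissibility therefore says that $F(G/H)\cong F(G/K)^{H/K}$ for all such pairs.

Let $H^\infty$ be the last term of the derived series of $H$. By induction on $|H|$, the condition is equivalent to
$$F(G/H)\cong F(G/H^\infty)^{H/H^\infty}\quad\text{for all }H.$$
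For perfect $P$ we have $(G/H)^P=(G/H^\infty)^P/(H/H^\infty)$. So the condition says exactly that $F$ is right Kan extended from the orbits with perfect isotropy. Theorem A now gives the equivalence.

*Equivalence of (1) and (2).* By Theorem B, it suffices to show that the rings in (2) are the étale algebras $S$ over the sphere with $\underline\pi_0S$ finite over $A$.

Let $S$ be such an étale algebra. The $A$-module $\underline\pi_0S$ is flat and finitely presented, hence projective by Lemma 3.1. So the flat module $S$ is a retract of a finite free module, and is dualizable. It is separable by Proposition 3.3(b) and equation (1).

Conversely, let $S$ be dualizable and separable. The mod $p$ homology of each geometric fixed point spectrum of $S$ is a finite-dimensional, separable, graded-commutative algebra. Separability makes every graded ideal a direct summand. Homogeneous elements of nonzero degree generate nilpotent ideals, so they vanish.

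Thus the geometric fixed points of $S$ and of $S^\vee$ are connective, and so are $S$ and $S^\vee$. Choose a map $F\to S$ from a sum of finite free modules that is surjective on $\underline\pi_0$. Its fibre $Z$ is connective, so $[S,\Sigma Z]=\pi_{-1}^G(S^\vee\otimes Z)=0$. Hence $S$ is a retract of $F$ and, by compactness, of a finite free module.

It follows that $S$ is flat and $\underline\pi_0S$ is finite over $A$. This algebra is finitely presented by Proposition 7.1. By separability and equation (1), it satisfies Proposition 3.3(c). So $S$ is étale. ∎
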